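# Higher-order degrees of plane curves via the generic fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque and Maxim proved that the higher-order degrees of an essential arrangement of $m$ affine lines are at most $m(m-2)$, with equality exactly for concurrent lines. They proved the same bound for curves with certain tangencies at infinity. We give one short proof of both theorems. It applies to every reduced curve of degree at least two whose defining polynomial has connected generic fibre.

## 1. Introduction

Let $C=\{f=0\}\subset\mathbb C^2$ be a reduced curve of degree $m\ge2$, with projective closure $\overline C$. Put $U=\mathbb C^2\setminus C$ and $G=\pi_1(U)$. The map $f:U\to\mathbb C^*$ induces the linking number epimorphism $\psi:G\to\mathbb Z$. Let
$$K=\ker\psi .$$
We call $C$ a *pencil* if it consists of $m$ lines through one point. A line arrangement is *essential* if its lines are not all parallel.

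The rational derived series is given by $G_r^{(0)}=G$ and $G_r^{(i+1)}=\ker\big(G_r^{(i)}\to H_1(G_r^{(i)};\mathbb Q)\big)$. Fix $n\geq 0$ and put $\Lambda=K/G_r^{(n+1)}$. This group is poly-torsion-free-abelian, so $\mathbb Z\Lambda$ embeds in its skew field of fractions $D$, which is flat over $\mathbb Z\Lambda$ (see [H, LM]). The *$n$-th order degree* of $C$ is
$$\delta_n(C)=\dim_D\Big(H_1(G_r^{(n+1)};\mathbb Z)\otimes_{\mathbb Z\Lambda}D\Big),$$
as in [EM, formula (2)].

### Known results

Leidy and Maxim [LM, Corollary 4.8] proved that $\delta_n(C)\le m(m-2)$ when $\overline C$ is transversal to the line at infinity. Elduque and Maxim extended this in two ways.

**Theorem A** ([EM, Theorem 2]). *If $C$ is an essential arrangement of $m$ lines, then $\delta_n(C)\le m(m-2)$ for all $n$. Equality holds only for a pencil, and then it holds for all $n$.*

**Theorem B** ([EM, Theorem 4]). *Suppose that each intersection of $\overline C$ with the line at infinity is transversal or is a simple tangency at a smooth point. If $m=2$, or if at least one intersection is transversal, then $\delta_n(C)\le m(m-2)$ for all $n$.*

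The assumption $m\ge2$ is tacit in these sources: a single line has $\delta_n=0>-1$. The later paper [CE, Theorem 1.1] lists the same three cases of the bound, and I know of no proofs of Theorems A and B other than the original ones.

Those proofs treat three cases separately. In each, a 3-manifold is assembled from local link complements and compared with $U$ by the Zariski–Lefschetz theorem. Its homology over a skew Laurent polynomial ring is then computed piece by piece, using Milnor fibrations or Fox matrices. The transversal case of Theorem B is quoted from [LM].

### What is new

We use the classical fact [V, Corollaire 5.1] that there is a finite set $B\subset\mathbb C$ such that $f$ is a locally trivial fibration over $\mathbb C\setminus B$. Enlarge $B$ to contain $0$ and all critical values of $f$. Fix $c\notin B$ and call the smooth curve $F=f^{-1}(c)$ the *generic fibre*.

**Theorem 1.** *Suppose that $F$ is connected. Then for each $n\ge0$,*
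$$\delta_n(C)\le m(m-2).$$
*If $C$ is reducible, equality holds if and only if $C$ is a pencil.*

*The fibre $F$ is connected in each of the following cases:*

1. *$C$ is an essential line arrangement;*
2. *$\overline C$ is smooth at all its points at infinity.*

Case 1 gives Theorem A. Case 2 gives Theorem B and the Leidy–Maxim bound. It also allows tangencies of any order and needs no transversal intersection.

The proof reduces everything to the following statement, which involves neither $n$ nor twisted coefficients. Here $b_1$ is the first rational Betti number.

**Proposition 2.** *If $F$ is connected, then $K$ can be generated by $(m-1)^2$ elements. If $C$ is a pencil, $K$ is free of that rank. Otherwise $b_1(K)<(m-1)^2$.*

Apart from generic local triviality, the proof uses only Bézout's theorem, the Riemann–Hurwitz formula and basic topology of curves. Noncommutative algebra enters in a single rank count.

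Several ingredients are known, and we prove them all.

- Lemma 3 is essentially Kulikov's finite generation theorem [Ku]. Its proof is the standard argument about multiple fibres; compare [N, Lemma 1.5] and [DN].
- The Mayer–Vietoris splitting in Lemma 5 is familiar from the topology of polynomials [Br, DN].
- Bounding higher-order degrees by means of a surface goes back to Cochran [Co]. For curves transversal at infinity, [LM, FLM] use fibre surfaces of auxiliary 3-manifolds.

The contribution here is to use the fibre of $f$ itself, and to settle the extremal case by an ordinary Euler characteristic.

## 2. Proof of Proposition 2

Assume that $F$ is connected. It is a punctured compact Riemann surface, so $\pi_1(F)$ is free of rank
$$b=1-\chi(F).$$

**Lemma 3.** *The image of $\pi_1(F)$ in $G$ is $K$.*

*Proof.* Call the image $N$. Since $f$ is constant on $F$, we have $N\subset K$.

Let $V=f^{-1}(\mathbb C\setminus B)$. This is the complement of a curve in $U$, so $\pi_1(V)\to G$ is onto. The exact sequence
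$$\pi_1(F)\to\pi_1(V)\to\pi_1(\mathbb C\setminus B)\to1$$
shows that $N$ is normal in $G$ and that $G/N$ is a quotient of $\pi_1(\mathbb C\setminus B)$. Thus $G/N$ is generated by the images of standard loops $\gamma_a$ around the points $a\in B$.

Let $a\in B\setminus\{0\}$, and factor $f-a=\prod g_i^{k_i}$ into powers of distinct irreducibles. A small disc transversal to $\{g_i=0\}$ at a general point lies in $U$, and $f$ maps its boundary to a small loop winding $k_i$ times around $a$. Hence $\gamma_a^{k_i}=1$ in $G/N$.

The $k_i$ have greatest common divisor $1$. Otherwise $f-a=g^k$ with $k>1$, and $F$ would be a disjoint union of $k$ fibres of $g$. So $\gamma_a=1$ in $G/N$.

Therefore $G/N$ is cyclic, generated by $\gamma_0$. Since it maps onto $G/K\cong\mathbb Z$, we get $N=K$. ∎

**Lemma 4.** *We have $b\le(m-1)^2$, with equality if and only if $C$ has $m$ distinct points at infinity.*

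*Proof.* Choose linear coordinates in which $y^m$ occurs in $f$. Then $x:F\to\mathbb C$ is a branched covering of degree $m$. On $F$ we have $f_x\,dx+f_y\,dy=0$ and $(f_x,f_y)\ne(0,0)$, so $dx$ and $f_y$ vanish to the same order at every point of $F$.

By Bézout's theorem, the total ramification is therefore $m(m-1)-e$, where $e\ge0$ is the intersection number at infinity of the curves $f=c$ and $f_y=0$. The Riemann–Hurwitz formula gives $\chi(F)=m-m(m-1)+e$, that is,
$$b=(m-1)^2-e.$$
Let $f_m$ be the top-degree form of $f$. Then $e=0$ if and only if $f_m(1,y)$ has no root in common with its derivative. This says that $C$ has $m$ distinct points at infinity. ∎

The next two lemmas deal with the extremal case $b=(m-1)^2$.

**Lemma 5.** *We have $b_1(K)\le b-\chi(U)$.*

*Proof.* Choose a closed ray $\rho\subset\mathbb C$ from $0$ that misses $c$ and $B\setminus\{0\}$. Let $\Omega$ be its open $\eta$-neighbourhood, with $\eta$ so small that $\Omega\cap B=\{0\}$. Put
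$$X=f^{-1}(\mathbb C\setminus\rho),\qquad Y=f^{-1}(\Omega).$$
Since $\mathbb C\setminus\rho$ is simply connected, $\pi_1(X)$ maps into $K$. It maps onto $K$ by Lemma 3, because $F\subset X$. Thus $b_1(K)\le b_1(X)$.

The set $\Omega\setminus\rho$ is contractible and misses $B$, so $X\cap Y\simeq F$. The Mayer–Vietoris sequence of $\mathbb C^2=X\cup Y$ gives
$$\widetilde H_*(F)\cong\widetilde H_*(X)\oplus\widetilde H_*(Y).$$
Hence $X$ is connected and $\chi(X)=1-b_1(X)$.

Also $U=X\cup(Y\setminus C)$, with the same intersection $X\cap Y$. The space $Y\setminus C$ is an $F$-bundle over $\Omega\setminus\{0\}\simeq S^1$, so its Euler characteristic is zero. Therefore
$$\chi(U)=\chi(X)-\chi(F)=b-b_1(X),$$
and the lemma follows. ∎

**Lemma 6.** *If $C$ has $m$ distinct points at infinity and is not a pencil, then $\chi(U)>0$.*

*Proof.* Let $C_1,\dots,C_s$ be the irreducible components, of degrees $m_i$. The normalization of $C_i$ is a connected closed surface with $m_i$ punctures, so its Euler characteristic is at most $2-m_i$. If $r_p$ is the number of branches of $C$ at $p$, then
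$$\chi(U)=1-\chi(C)\ \ge\ 1-(2s-m)+\sum_{p\in C}(r_p-1).$$
No two components meet at infinity, so any two meet in $\mathbb C^2$. For each fixed $i$, the points of $C_i$ thus contribute at least $s-1$ to the sum. Hence $\chi(U)\ge m-s\ge0$.

If $\chi(U)=0$, then $s=m$, so the components are lines. Moreover, for each $i$, no intersection point lies off $C_i$. So $C$ is a pencil. ∎

*Proof of Proposition 2.* By Lemmas 3 and 4, $K$ is generated by $b\le(m-1)^2$ elements.

Suppose that $C$ is not a pencil. If $b<(m-1)^2$, then $b_1(K)<(m-1)^2$ at once. If $b=(m-1)^2$, the same inequality follows from Lemmas 4, 5 and 6.

If $C$ is a pencil, a translation makes $f$ homogeneous. Then $f:U\to\mathbb C^*$ is a fibre bundle, locally trivialized by scaling. So $K\cong\pi_1(F)$, which is free of rank $(m-1)^2$ by Lemma 4. ∎

## 3. Proof of Theorem 1

**The bound and the equality case.** Put $d=(m-1)^2$. By Proposition 2, $K$ is the fundamental group of a 2-complex $Z$ with one vertex, $d$ edges and a possibly infinite set $J$ of 2-cells. If $C$ is a pencil, take $J=\varnothing$.

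The $\Lambda$-cover of $Z$ has fundamental group $G_r^{(n+1)}$. Its cellular chain complex is
$$(\mathbb Z\Lambda)^{(J)}\xrightarrow{\ \partial_2\ }(\mathbb Z\Lambda)^d\xrightarrow{\ \partial_1\ }\mathbb Z\Lambda .$$
Tensoring with the flat module $D$ gives
$$\delta_n(C)=d-\operatorname{rank}_D\partial_1-\operatorname{rank}_D\partial_2. \tag{$*$}$$
Since $\mathbb Z\Lambda\subset D$, a nonzero matrix over $\mathbb Z\Lambda$ has positive rank. This yields two facts.

- *If $C$ is not a pencil, then $\operatorname{rank}_D\partial_2\ge1$.* Otherwise $\partial_2=0$. Applying the augmentation $\mathbb Z\Lambda\to\mathbb Z$ would give $H_1(Z;\mathbb Z)=\mathbb Z^d$, contrary to $b_1(K)<d$.
- *If $C$ has $s\ge2$ components, then $\operatorname{rank}_D\partial_1=1$.* Indeed $H_1(U;\mathbb Z)=\mathbb Z^s$, so $\Lambda$ maps onto $K/G_r^{(1)}\cong\mathbb Z^{s-1}$ and is nontrivial. The image of $\partial_1$ is the augmentation ideal, which is then nonzero.

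Every curve satisfies at least one of these two hypotheses, so $(*)$ gives
$$\delta_n(C)\le d-1=m(m-2).$$
A reducible curve other than a pencil satisfies both, so the inequality is strict. For a pencil, $\partial_2=0$ and $\operatorname{rank}_D\partial_1=1$, so equality holds.

**Connectedness in case 1.** An essential arrangement is connected: two of its lines meet, and every other line meets at least one of them.

Let $g$ be a nonconstant factor of $f-c$. Since $c\neq0$, the polynomial $g$ has no zero on $C$. It is therefore constant on each line, and so equal to a single constant $\lambda$ on $C$. Then $f$ divides $g-\lambda$, whence $\deg g\ge m$. Thus $f-c$ is irreducible and $F$ is connected.

**Connectedness in case 2.** Let $h(x,y,z)$ be the homogenization of $f$. The closure $\overline F$ is defined by $h-cz^m$. Since $m\ge2$, this polynomial has the same value and gradient as $h$ along $z=0$. So $\overline F$ is smooth at infinity, and hence everywhere. Two of its irreducible components would meet in a singular point, so $F$ is irreducible and therefore connected. ∎

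## 4. The vanishing theorems

Working with $K$ also removes the matrix computations from the two vanishing theorems of [EM]. These theorems were later generalized in [CE].

We use the same topological input as [EM], a special case of the Oka–Sakamoto theorem [OS]. Let $C=C'\cup L$, where the line $L$ meets $C'$ in exactly $\deg C'$ distinct points. Then a meridian $\mu$ of $L$ is central in $G$, and $G/\langle\mu\rangle\cong H:=\pi_1(\mathbb C^2\setminus C')$.

**Proposition 7** ([EM, Theorems 3 and 5]). *In this situation, if $\delta_n(C')<\infty$, then $\delta_n(C)=0$. In particular, if $C'$ is an essential line arrangement, then $\delta_n(C)=0$ for all $n$.*

*Proof.* Since $\psi(\mu)=1$, we have $G=K\times\langle\mu\rangle$. Hence $K\cong H$ and $G_r^{(n+1)}=K_r^{(n+1)}$. By definition, $\delta_n(C)$ is then the rank of $A=H_1(H_r^{(n+1)};\mathbb Z)$ over $\mathbb Z\Gamma$, where $\Gamma=H/H_r^{(n+1)}$.

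On the other hand, $\delta_n(C')$ is the rank of the same module $A$ over $\mathbb Z\Lambda'$, where $\Lambda'\subset\Gamma$ is the kernel of the linking homomorphism of $C'$. This subgroup has infinite index.

If $\delta_n(C)>0$, then $A$ contains a copy of $\mathbb Z\Gamma$, which is free of infinite rank over $\mathbb Z\Lambda'$. So $\delta_n(C')=\infty$. This proves the first assertion, and the second follows from Theorem 1. ∎
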